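\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lem*}{Lemma \thesubsection}
\newtheorem*{cor*}{Corollary \thesubsection}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\Om}{\Omega}
\newcommand{\J}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tM}{\tilde M}
\newcommand{\tct}{\tilde{\mathcal T}}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\Rho}{\mathsf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ric}{\operatorname{Ric}}
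\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The holonomy of the Fefferman space]{Almost CR Structures and the
Holonomy of the Fefferman Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary: 32V05, 53C18, 53C29; secondary: 53B15, 53B30, 53C15}
\keywords{almost CR structure, Fefferman space, conformal holonomy, tractor
calculus, twistor spinor}

\begin{abstract}
  \v Cap and Gover proved that the tractor connection induced on the
  Fefferman space of a partially integrable almost CR manifold is normal
  exactly when the structure is integrable. We study the normal connection
  when integrability fails. We prove that its holonomy algebra is the full
  orthogonal algebra as soon as the Nijenhuis tensor has nonzero length at
  one point. For a definite Levi form this gives a dichotomy: either the
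  structure is integrable and the conformal holonomy is special unitary, or
  there is no holonomy reduction at all. In particular, a twistor spinor
  exists only in the integrable case. We show that the dichotomy fails in
  every indefinite signature. Finally we prove that unitary conformal
  holonomy forces integrability if and only if the Levi form is definite or
  of signature $(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
The construction of Fefferman \cite{Fefferman}, made intrinsic in
\cite{BDS,Lee}, attaches to a non--degenerate CR manifold $M$ of signature
$(p,q)$ a conformal structure on a circle bundle $\tM\to M$. \v Cap and Gover
\cite{CG} showed that partial integrability suffices for this, and that the CR
tractor connection always induces a conformal tractor connection on $\tM$. The
result on which their article rests, \cite[Theorem 2.5]{CG}, states that the
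induced connection is the normal one if and only if $M$ is integrable. In that
case the conformal holonomy lies in $SU(p+1,q+1)$. This explains the twistor
spinors found in \cite{Baum} and produces normal conformal Killing forms.
Conversely, a conformal manifold with unitary holonomy is locally the
Fefferman space of some integrable structure \cite{CG2,Leitner2}.

For non--integrable $M$, the theorem says that one particular connection is
not normal. It does not say whether the normal connection preserves some other
complex structure, or any tractor at all, and \cite[Remark 2.5]{CG} proposes
to investigate this case by comparing the two connections. Some reduction
might be expected to persist, as it does in the analogous construction for
projective structures \cite{HSSTZ}. Leitner \cite{Leitner1,Leitner3} extended
Lee's metric to the partially integrable case and studied the adjoint tractor
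of its vertical Killing field. Matsumoto \cite{Matsumoto} computed the CR
tractor connection in this generality. The closest work is that of
Taghavi-Chabert \cite{TC}, who placed Leitner's metric in a one--parameter
family and characterised its members by curvature conditions. He also showed
that they carry distinguished pure spinors, which solve the twistor equation
only in the integrable case. As far as we know, the conformal holonomy has not
been determined.

Our main result, Theorem \ref{3.1}, is that the holonomy algebra is all of
$\mathfrak{so}(2p+2,2q+2)$ as soon as the Nijenhuis tensor $N$ satisfies
$|N|^2\neq0$ at one point. If the Levi form is definite, this is just the
failure of integrability. Hence in the strictly pseudoconvex case, normality
of the induced connection may be replaced in \cite[Theorem 2.5]{CG} by the
existence of \emph{any} reduction of the restricted conformal holonomy. This
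gives converses to the existence theorems of \cite{CG} for twistor spinors and
normal conformal Killing forms.

The proof has two parts. In section \ref{2} we show that the adjoint tractor
of the vertical Killing field is the sum of the canonical complex structure
and a nilpotent term, whose coefficient is a nonzero multiple of $|N|^2$. In
section \ref{3} we observe that both summands normalise the holonomy algebra.
The derivatives of the nilpotent one generate $\mathfrak{su}(p+1,q+1)$, and
this leaves no room for a reduction. Obtaining generic holonomy by
differentiating nilpotent elements is close in spirit to the work of Leistner
and Lischewski \cite{LL}, who use elements of the holonomy algebra itself.

In section \ref{4} we determine for which signatures the hypothesis on $|N|^2$
can be dropped. The dichotomy fails whenever $pq>0$. If moreover $p+q\geq3$,
then an integrable and a nowhere integrable structure can even have locally
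isometric Fefferman metrics. In the remaining signature $(1,1)$ we prove that
this cannot happen. We do not classify the holonomy algebras which occur when
$N$ is everywhere null.

Statements of \cite{CG} are quoted with the numbering of the arXiv version.

\section{The two tractor connections}\label{2}

\subsection{Almost CR manifolds}\label{2.1}
Let $(M,H,J)$ be a non--degenerate partially integrable almost CR manifold of
dimension $2n+1$ and signature $(p,q)$, with a root of the canonical bundle
chosen as in \cite[2.3]{CG}. Integrability is automatic for $n=1$, so we
assume $n\geq2$.

Let $\mathbb V$ have the basis $e_0,e_1,\dots,e_n,e_\infty$, and a Hermitian
form, linear in the first argument, whose only nonzero products are $\langle
e_0,e_\infty\rangle=\langle e_\infty,e_0\rangle=1$ and $\langle
e_\al,e_\al\rangle=\ep_\al=\pm1$. Greek indices run from $1$ to $n$ and are
summed when they occur in an upper and a lower position. Put
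$\fg=\mathfrak{su}(\mathbb V)$, let $\fp$ be the stabiliser of $\C e_0$, and
let $E_{ij}$ be the matrix unit sending $e_j$ to $e_i$.

A local section of the normal CR Cartan bundle gives a frame $e_j$ of the
standard tractor bundle $\mathcal T$. The tractor connection is $\nabla
e_j=\om^i{}_je_i$, with $\om$ having values in $\fg$, and its curvature is
$\ka=d\om+\om\wedge\om$. Given a positive contact form $\theta$ and a unitary
frame of $H^{1,0}$, we may choose the section so that
\begin{equation}\label{gauge}
\om^\infty{}_0=i\theta,\qquad \om^\al{}_0=\theta^\al,\qquad
\om^\infty{}_\al=-\ep_\al\bar\theta^\al,\qquad
\om^0{}_0=\om^\infty{}_\infty=i\tau_0,
\end{equation}
where the $\theta^\al$ restrict to the dual coframe and $\tau_0$ is real.
Indeed, the unipotent radical of the structure group changes $\Re\om^0{}_0$ by
an arbitrary one--form. Let $\xi_\al,\xi^\al,\xi_\infty$ be the frame dual to
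$\om^\al{}_0,\om^\infty{}_\al,\om^\infty{}_0$. The $\xi_\al$ span $H^{1,0}$,
and $\xi^\al=-\ep_\al\bar\xi_\al$.

We use two standard facts about the normal Cartan connection. First, it is
regular and the part of homogeneity one of its curvature is the Nijenhuis
tensor \cite[4.2.4]{CS}. This means that $\ka^\infty{}_0=0$, that
$\ka^\infty{}_\ga|_H$ is of type $(2,0)$, and that
$$
N_{\al\be\ga}:=\ka^\infty{}_\ga(\xi_\al,\xi_\be)
$$
has vanishing cyclic sum. Put
$N^{\al\be\ga}=\ep_\al\ep_\be\ep_\ga\overline{N_{\al\be\ga}}$ and
$|N|^2=N_{\al\be\ga}N^{\al\be\ga}$. By conjugation, $\ka^\ga{}_0|_H$ is of
type $(0,2)$ and $\ka^\ga{}_0(\xi^\al,\xi^\be)=-N^{\al\be\ga}$. The symmetries
of $N$ give
\begin{equation}\label{half}
N_{\al\be\ga}N^{\ga\be\al}=\tfrac12|N|^2 .
\end{equation}
The structure equations show that
$d\theta=i\sum\ep_\al\theta^\al\wedge\bar\theta^\al$, so $i\xi_\infty$ is the
Reeb field, and that
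\begin{equation}\label{brackets}
[\xi_\al,\xi_\be]\equiv-N_{\al\be\ga}\xi^\ga \mod H^{1,0},\qquad
[\xi_\al,\xi^\be]\equiv-\de_\al^\be\xi_\infty \mod H_\C .
\end{equation}
Thus $M$ is integrable if and only if $N=0$. The vanishing of $|N|^2$ at a
point does not depend on $\theta$, and for $pq=0$ it is equivalent to that of
$N$.

Second, $\ka$ lies in the kernel of the Kostant codifferential
\cite[3.1.11, 3.1.12]{CS}:
\begin{equation}\label{normal}
\textstyle\sum_j[\phi_j,\ka(\xi,\xi_j)]-
\tfrac12\sum_j\ka([\phi_j,\om(\xi)],\xi_j)=0\quad\text{for all }\xi .
\end{equation}
Here $\xi_j$ runs through $\xi_\be,\xi^\be,\xi_\infty$, while $\phi_j$ runs
through $E_{0\be},E_{\be\infty},E_{0\infty}$, and matrices are inserted into
$\ka$ via $\fg/\fp\cong TM$. (The second sum is displayed with the opposite
sign in \cite[4.3]{CG}. That is immaterial there, since both sums vanish in
the integrable case.)

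\subsection{Traces of the curvature}\label{2.2}
We shall need the following five functions:
\begin{gather*}
a=\ka^0{}_0(\xi_\al,\xi^\al),\qquad a'=\ka^\infty{}_\infty(\xi_\al,\xi^\al),
\qquad s=\ka^\al{}_\be(\xi_\al,\xi^\be),\\
b=\ka^\al{}_0(\xi_\infty,\xi_\al),\qquad
b'=\ka^\infty{}_\al(\xi_\infty,\xi^\al).
\end{gather*}

\begin{lem*}
We have $a=a'=b=-b'=\tfrac12s=\frac{1}{4(n+1)}|N|^2$.
\end{lem*}
\begin{proof}
For $\xi=\xi_\al$ the second sum in \eqref{normal} vanishes. Taking the entry
$(\al,\infty)$ of the first and summing over $\al$ gives $a'-s+b=0$. For
$\xi=\xi_\infty$ we use $[E_{0\be},E_{\infty0}]=-E_{\infty\be}$ and
$[E_{\be\infty},E_{\infty0}]=E_{\be0}$ to see that the second sum is
$2\ka(\xi_\be,\xi^\be)$. The entries $(0,0)$ and $(\infty,\infty)$ of
\eqref{normal} then give $b=a$ and $b'=-a'$.

Now consider the Bianchi identity $d\ka+\om\wedge\ka-\ka\wedge\om=0$. Its
entry $(\infty,0)$, evaluated on $(\xi_\infty,\xi_\al,\xi^\al)$ and summed
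over $\al$, reads $a-a'+b+b'=0$. Hence $a=a'=b=-b'$ and $s=2a$.

Finally, evaluate the entry $(\de,0)$ on $(\xi_\al,\xi_\be,\xi^\ga)$. The form
$\ka^\de{}_0$ vanishes on any two of these vectors. So by \eqref{brackets} the
three terms of the identity are, in order,
\begin{gather*}
-N_{\al\be\sigma}N^{\sigma\ga\de}+\de^\ga_\be\ka^\de{}_0(\xi_\infty,\xi_\al)
-\de^\ga_\al\ka^\de{}_0(\xi_\infty,\xi_\be),\\
\de^\de_\al\ka^0{}_0(\xi_\be,\xi^\ga)-\de^\de_\be\ka^0{}_0(\xi_\al,\xi^\ga),
\qquad \ka^\de{}_\be(\xi_\al,\xi^\ga)-\ka^\de{}_\al(\xi_\be,\xi^\ga).
\end{gather*}
Contract $\ga$ with $\be$ and $\de$ with $\al$. Using \eqref{half} and
$\tr\ka=0$ we get
$$
-\tfrac12|N|^2+(n-1)b+(n-1)a+s+a+a'=0,
$$
that is, $(2n+2)a=\frac12|N|^2$.
\end{proof}

\subsection{The Fefferman metric}\label{2.3}
We recall the construction of \cite[2.4, 2.5]{CG}. The Fefferman space $\tM$
consists of the real lines in the complex line bundle spanned by $e_0$. We
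define a fibre coordinate $t$ by writing such a line as $\R e^{it}e_0$. The
conformal standard tractor bundle $\tct$ is the pullback of $\mathcal T$, with
the metric $\tilde h=\Re\langle\ ,\ \rangle$ and the tautological real line
subbundle. The pulled back connection $\nabla$ is the \emph{induced tractor
connection}. It preserves the complex structure $\J$ given by multiplication
by $i$.

We always trivialise $\tct$ by the frame $e^{it}e_j$, in which $\nabla$ has
the connection matrix $\om+i\,dt\,\id$ and the curvature $\ka$. Put
$X=e^{it}e_0$, $Y=e^{it}e_\infty$ and $\tau=dt+\tau_0$. Then
$$
\nabla X=\tau\,\J X+\theta^\al e^{it}e_\al+\theta\,\J Y .
$$
We identify $T\tM$ with $\{X,Y\}^\perp$ by $\xi\mapsto\nabla_\xi X$. This
yields the metric
\begin{equation}\label{metric}
\textstyle g=\sum\ep_\al\theta^\al\bar\theta^\al+2\theta\tau
\end{equation}
in the Fefferman conformal class, where the products are symmetric. The
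Killing field $k=\partial_t$ corresponds to $\J X$. Let $\ell$ correspond to
$\J Y$. Then $k$ and $\ell$ are null, $g(k,\ell)=1$, and $\ell$ projects to
the Reeb field. The bundle $S=\{k,\ell\}^\perp$ projects isomorphically onto
$H$, and $\J$ restricts on it to $J$. We extend $J$ to $T\tM$ by $Jk=J\ell=0$.

For the examples in section \ref{4} we need $\tau$ explicitly. For a two--form
$\be$ put $\Lambda\be=i\be(\xi_\al,\xi^\al)$, so that $\Lambda d\theta=n$.

\begin{prop*}
There is a unique real one--form $\chi$ on $M$ with
$i\chi(\xi)=-d\theta^\al(\xi,\xi_\al)$ for all $\xi\in
H^{0,1}\oplus\C\xi_\infty$, and
$$
\tau=dt-\tfrac1{n+2}\left(\chi-\tfrac{1}{2(n+1)}(\Lambda d\chi)\theta\right).
$$
\end{prop*}
\begin{proof}
Uniqueness is clear. We have $\om^\al{}_\al=-2i\tau_0$ and
$$
d\theta^\al=\ka^\al{}_0-i\theta^\al\wedge\tau_0-\om^\al{}_\be\wedge\theta^\be
-i\om^\al{}_\infty\wedge\theta .
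$$
Thus $d\theta^\al(\xi,\xi_\al)$ equals $(n+2)i\tau_0(\xi)$ for $\xi\in
H^{0,1}$, and $(n+2)i\tau_0(\xi)+b+\om^\al{}_\infty(\xi_\al)$ for
$\xi=\xi_\infty$. The entry $(\infty,\infty)$ of the structure equation gives
$\Lambda d\tau_0=a'+\om^\al{}_\infty(\xi_\al)$. Since $a'=b$, the form
$\chi=-(n+2)\tau_0-(\Lambda d\tau_0)\theta$ has the required property. It
satisfies $\Lambda d\chi=-(2n+2)\Lambda d\tau_0$, and we solve for $\tau_0$.
\end{proof}

The form $i\chi$ is the trace of the Webster--Tanaka connection form. So this
is Lee's formula, and $g$ is, up to a constant factor and a finite covering,
the metric considered in \cite{Leitner1}.

\subsection{The normal tractor connection}\label{2.4}
In the splitting $\tct=\R X\oplus T\tM\oplus\R Y$, the induced connection has
the form
\begin{equation}\label{conn}
\nabla_\xi X=\xi,\quad \nabla_\xi\eta=D_\xi\eta-Q(\xi,\eta)X-g(\xi,\eta)Y,\quad
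\nabla_\xi Y=Q(\xi,\cdot)^\sharp .
\end{equation}
Here $D$ is a metric connection on $T\tM$, and \eqref{gauge} gives
$Q(k,\cdot)=Q(\cdot,k)=\tau$. The normal tractor connection $\tn$ is given by
the same formula, with $D$ replaced by the Levi--Civita connection $D^g$ and
$Q$ by the Schouten tensor $\Rho$, see \cite{BEG}. Let $\Om$ be its curvature.
Put $C=D^g-D$ and $U=\Rho-Q$. Then $\Psi=\tn-\nabla$ is given by
\begin{equation}\label{Psi}
\Psi(\xi)X=0,\quad \Psi(\xi)\eta=C_\xi\eta-U(\xi,\eta)X,\quad
\Psi(\xi)Y=U(\xi,\cdot)^\sharp .
\end{equation}
All these objects have components independent of $t$.

The torsion $T(\xi,\eta)$ of $D$ is $\ka(\xi,\eta)X$ modulo $X$. Write
$T(\xi,\eta,\ze)=g(T(\xi,\eta),\ze)$ and $C(\xi,\eta,\ze)=g(C_\xi\eta,\ze)$,
so that
$$
2C(\xi,\eta,\ze)=T(\eta,\ze,\xi)-T(\xi,\eta,\ze)-T(\ze,\xi,\eta).
$$
Since $i_k\ka=0$ and $\ka^\infty{}_0=0$, both $T$ and $C$ vanish if any
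argument is $k$. View $N$ as a complex trilinear form on $S$. Then $T=-\Re N$
on $S$, and the cyclic identity gives
\begin{equation}\label{C}
C(\xi,\eta,\ze)=-\Re N(\eta,\ze,\xi)\qquad\text{for }\xi,\eta,\ze\in S.
\end{equation}
Let $C'_\xi$ be the map induced by $C_\xi$ on $k^\perp/\R k\cong S$. For
$\xi,\eta\in S$, the vector $C'_\xi\eta$ is conjugate linear in both $\xi$ and
$\eta$.

Finally let $Z=iE_{0\infty}\in\fg$. It maps $Y$ to $\J X$ and $\J Y$ to $-X$,
and it annihilates $X$, $\J X$ and $S$.

\begin{prop*}
Put $\mu=\frac{1}{n(2n+1)}|N|^2$ and $K=\J+\mu Z$.

\noindent
(1) We have $U(k,\cdot)=U(\cdot,k)=\mu\theta$, and hence $\Psi(k)=\mu Z$.

\noindent
(2) We have $\tn K=-i_k\Om$.

\noindent
(3) For $\xi\in S$, the block of $\Om(k,\xi)$ which maps $S$ to $S$ is
$2JC'_\xi$.
\end{prop*}
\begin{proof}
(1) Let $f_j$ be an orthonormal basis of $S$, and let sums over $j$ include
the sign $g(f_j,f_j)$. We may use the lifts of $\xi_\al-\ep_\al\xi^\al$ and
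$i(\xi_\al+\ep_\al\xi^\al)$, which correspond to the tractors $e^{it}e_\al$
and $ie^{it}e_\al$. This gives, in terms of matrices,
\begin{equation}\label{sums}
\textstyle\sum_j\ka(f_j,Jf_j)=4i\ka(\xi_\al,\xi^\al),\qquad
\sum_j\ka(\xi,f_j)f_j=-2\ka(\xi,\xi^\be)e_\be .
\end{equation}
As $T(\cdot,\cdot,\ell)=\Im\ka^0{}_0$, we get $\sum T(f_j,Jf_j,\ell)=4a$. The
complex linear part of the $S$--block of $T(\ell,\cdot)$ has complex trace
$ib$, so $\sum T(\ell,f_j,Jf_j)=-\sum T(\ell,Jf_j,f_j)=2b$. Therefore
\begin{equation}\label{Ctraces}
\textstyle\sum_jC(f_j,\ell,Jf_j)=2a,\qquad \sum_jC(\ell,f_j,Jf_j)=2a-2b .
\end{equation}

Ricci contractions are taken as $\Ric(\eta,\ze)=\tr(\xi\mapsto
R(\xi,\eta)\ze)$. Let $\Ric^\ka$ be the contraction of the $T\tM$--block of
$\ka$. By \eqref{conn}, $\Ric^\ka=\Ric^D-2nQ-(\tr Q)g$, while
$\Ric^g=2n\Rho+(\tr\Rho)g$. Hence
\begin{equation}\label{Theta}
2nU+(\tr U)g=\Theta:=\Ric^\ka+\Ric^g-\Ric^D .
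\end{equation}

We first compute $\Theta(k,\cdot)$. Since $i_k\ka=0$, we have
$\Ric^\ka(k,\cdot)=0$. The connection matrices of $D$ and $D^g$ are
independent of $t$, and both take the value $J$ on $k$. So their curvatures
satisfy $R^g(k,\xi)-R^D(k,\xi)=[J,C_\xi]$, and
$$
\Theta(k,\ze)=-\tr\big(\xi\mapsto[J,C_\xi]\ze\big).
$$
Only $\xi\in S$ contributes to this trace. For $\ze\in k^\perp$ it vanishes by
conjugate linearity, and $\Theta(k,\ell)=2a$ by \eqref{Ctraces}. Thus
$\Theta(k,\cdot)=2a\theta$.

Next we compute $\tr\Theta$. In the trace of $\Ric^\ka$, the terms with both
arguments of $\ka$ in $S$ add up to $-4s$ by \eqref{sums}. The remaining terms
give
$$
\textstyle 2\sum_j\tilde h(\ka(f_j,\ell)\J X,f_j)=2\sum_jT(\ell,f_j,Jf_j)=4b .
$$
For dual frames $v_A$, $v^A$ of $T\tM$ put $c=\sum C_{v_A}v^A$. Expanding the
curvature of $D=D^g-C$ gives
$$
\textstyle\Scal^D=\Scal^g-2\operatorname{div}c-g(c,c)+
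\sum_{A,B}g(C_{v_A}v^B,C_{v_B}v^A).
$$
By \eqref{C}, $c$ is a multiple of $k$. The coefficient is independent of $t$,
so $c$ is null and divergence free. As $k$ inserts trivially into $C$, the
last sum involves only components in $S$. By \eqref{C} and \eqref{half} it
equals $4N_{\al\be\ga}N^{\ga\be\al}=2|N|^2$. Altogether
$\tr\Theta=4b-4s-2|N|^2$.

By \eqref{Theta}, $\tr\Theta=(4n+2)\tr U$, and $U(k,\cdot)=\mu\theta$ for the
function $\mu$ determined by
\begin{equation}\label{mu}
2n\mu=2a+\frac{2s-2b+|N|^2}{2n+1}.
\end{equation}
By Lemma \ref{2.2}, the right hand side is $2|N|^2/(2n+1)$, as claimed. Since
$\Rho$ is symmetric and $Q(k,\cdot)=Q(\cdot,k)$, also $U(\cdot,k)=\mu\theta$.
Now \eqref{Psi} and $C_k=0$ give $\Psi(k)=\mu Z$.

\noindent
(2) The connection matrix $\tilde\om=\om+i\,dt\,\id+\Psi$ of $\tn$ is
independent of $t$, and $\tilde\om(k)=K$ by (1). By Cartan's formula,
$i_k\Om=-dK+[K,\tilde\om]=-\tn K$.

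\noindent
(3) By (2), $\Om(k,\xi)=[\J,\Psi(\xi)]-\tn_\xi(\mu Z)$. The map $Z$ kills $S$
and has image orthogonal to $S$, so the second term has vanishing $S$--block.
The $S$--block of the first is $[J,C'_\xi]=2JC'_\xi$.
\end{proof}

\subsection*{Remark}
The section $K$ is the adjoint tractor of the Killing field $k$, and it is a
complex structure only where $|N|^2=0$. The preprint \cite{Leitner1} counts
the metric \eqref{metric} among those for which this tractor is a complex
structure, so we record an independent check that $\mu=\Rho(k,\ell)$ need not
vanish.

Let $\sigma_1,\dots,\sigma_4$ be an orthonormal coframe on $\R^4$, closed
except for $d\sigma_4=\sigma_1\wedge\sigma_2$. The scalar curvature is
$-\frac12$. Put $\theta^1=\sigma_1+i\sigma_4$ and
$\theta^2=\sigma_2+i\sigma_3$, and let $M=\R^4\times\R$ with
$d\theta=i\sum\theta^\al\wedge\bar\theta^\al$. Then $|N|^2=\frac18$ and
$\chi=\frac12\sigma_2$, so $\tau$ is closed. The Kaluza--Klein formulae give
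$\Ric^g(k,\ell)=0$ and $\Scal^g=-\frac12$. Hence $\Rho(k,\ell)=\frac1{80}$, as
the proposition predicts.

\section{Conformal holonomy}\label{3}

\subsection{Generic holonomy}\label{3.1}
The \emph{infinitesimal holonomy algebra} $\mathfrak{hol}'_x$ at $x\in\tM$ is
spanned by the values at $x$ of the sections $\Om(\xi,\eta)$ of
$\mathfrak{so}(\tct)$ and of their iterated derivatives under $\tn$. It is
contained in the holonomy algebra of $\tn$ over any connected open
neighbourhood of $x$, see \cite[II.10]{KN}.

\begin{thm*}
Let $M$ be a non--degenerate partially integrable almost CR manifold of
signature $(p,q)$. If $x\in\tM$ lies over a point at which $|N|^2\neq0$, then
$\mathfrak{hol}'_x=\mathfrak{so}(\tct_x)$. In particular, if $M$ is connected
and $|N|^2$ does not vanish identically, then the restricted conformal
holonomy group of $\tM$ is $SO_0(2p+2,2q+2)$.
\end{thm*}
\begin{proof}
We work in the frame of \ref{2.3}, on a neighbourhood of $x$ on which $\mu$
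has no zeros. Sections of $\mathfrak{so}(\tct)$ are then functions with values
in $\tilde\fg=\mathfrak{so}(\mathbb V)$. Write $\tilde\fg=\mathfrak
u\oplus\mathfrak m$, where $\mathfrak u=\fg\oplus\R\J$ consists of the complex
linear elements and $\mathfrak m$ of the conjugate linear ones. The projection
onto $\mathfrak u$ is $A\mapsto A_+=A+\frac14(\ad\J)^2A$.

Let $\mathcal H$ be the smallest module of sections, over the smooth
functions, which contains all $\Om(\xi,\eta)$ and is closed under all
$\tn_\xi$. Its values at $x$ form $\mathfrak{hol}'_x$. Let $\mathcal N$ be the
module of sections $A$ with $[A,\mathcal H]\subset\mathcal H$. By the Jacobi
identity and the Leibniz rule, $\mathcal N$ is closed under brackets and under
all $\tn_\xi$. The Ricci identity
\begin{equation}\label{ricci}
[\Om(\xi,\eta),A]=(\tn_\xi\tn_\eta-\tn_\eta\tn_\xi-\tn_{[\xi,\eta]})A
\end{equation}
shows that $\Om(\xi,\eta)\in\mathcal N$, and hence $\mathcal H\subset\mathcal
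N$. In particular, $\mathfrak{hol}'_x$ is a subalgebra.

We first claim that $K\in\mathcal N$. By Proposition \ref{2.4}, $\tn_\xi
K=-\Om(k,\xi)\in\mathcal H$. So \eqref{ricci} gives
$[K,\Om(\xi,\eta)]\in\mathcal H$. If $B\in\mathcal H$ satisfies
$[K,B]\in\mathcal H$, then also
$$
[K,\tn_\xi B]=\tn_\xi[K,B]+[\Om(k,\xi),B]\in\mathcal H .
$$
The claim follows by induction on the number of derivatives.

Next we separate the two summands of $K$. The operator $\ad\J$ is semisimple
with eigenvalues $0$ and $\pm2i$, it commutes with $\ad Z$, and $(\ad Z)^3=0$.
Choose a real polynomial $\Pi(z)$ which is congruent to $\la$ modulo
$(z-\la)^3$ for $\la=0,\pm2i$. Then $\Pi(\ad K)=\ad\J$ at every point. Hence
$\J\in\mathcal N$, and so $\mu Z\in\mathcal N$. Since $\mu$ has no zeros,
$Z\in\mathcal N$. It also follows that $\mathcal N$ is closed under $A\mapsto
A_+$.

Now let $\mathfrak a\subset\fg$ be a $\fp$--invariant subspace whose elements,
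viewed as constant sections, lie in $\mathcal N$. For $A\in\mathfrak a$ and
any vector field $\xi$, the module $\mathcal N$ contains
$$
(\tn_\xi A)_+=[\om(\xi),A]+[\Psi(\xi)_+,A].
$$
By \eqref{Psi} and $C_\xi k=0$, the map $\Psi(\xi)$ preserves the span of $X$
and $\J X$. So $\Psi(\xi)_+$ has values in $\fp\oplus\R\J$. The second summand
therefore has values in $\mathfrak a$, and lies in $\mathcal N$. We can choose
$\xi$ so that $\om(\xi)$ is any given constant element of $\fg$ modulo $\fp$.
Thus $\mathfrak a+[\fg,\mathfrak a]$ lies in $\mathcal N$, and this subspace
is again $\fp$--invariant. Starting from $\mathfrak a=\R Z$ and iterating, we
find that $\mathcal N$ contains the ideal generated by $Z$ in the simple
algebra $\fg$. Hence $\mathfrak u\subset\mathcal N$.

It follows that $\mathfrak{hol}'_x$ is a $\mathfrak u$--submodule of
$\tilde\fg$, and in particular is the sum of its intersections with $\mathfrak
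u$ and $\mathfrak m$. Since $N\neq0$, \eqref{C} and part (3) of Proposition
\ref{2.4} show that some $\Om(k,\xi)$ has a nonzero component in $\mathfrak m$
at $x$. The module $\mathfrak m\cong\Lambda^2_\C\mathbb V$ is irreducible over
$\C$, and $\J$ acts on it as $2i$, so it is irreducible over $\R$. Therefore
$\mathfrak{hol}'_x$ contains $\mathfrak m$, and hence $\mathfrak m+[\mathfrak
m,\mathfrak m]$. This is a nonzero ideal in the simple algebra $\tilde\fg$, so
$\mathfrak{hol}'_x=\tilde\fg$.
\end{proof}

\subsection*{Remark}
The result hardly depends on the choice of normalisation. For a function
$\varphi$ on $M$, replacing $\om$ by $\om+i\varphi\theta\id$ replaces $\tau$
by $\tau+\varphi\theta$. It adds $n\varphi$ to $a$ and to $s$, and leaves $b$
and $N$ unchanged. The derivation of \eqref{mu} remains valid, and $\mu$
increases by $\frac{2n+2}{2n+1}\varphi$. The proof of the theorem applies
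wherever $N$ and the new $\mu$ are nonzero.

Taking $\varphi=c|N|^2$ with $c$ constant gives the family of conformal
structures studied in \cite{TC}. So the theorem holds for all of its members,
with the possible exception of $c=-\frac1{2n(n+1)}$. We do not know whether it
holds for that value.

\subsection{Definite Levi forms}\label{3.2}
Twistor spinors, normal conformal Killing forms and almost Einstein scales are
equivalent to parallel sections of, respectively, the spin tractor bundle, the
bundles $\Lambda^j\tct$ with $1\leq j\leq 2n+3$, and $\tct$; see \cite[3.1,
3.3]{CG} and \cite{BEG}. None of the corresponding representations has a
nonzero vector annihilated by $\tilde\fg$. So on a connected open subset of
$\tM$ on which $|N|^2$ is not identically zero, all these objects vanish. In
the definite case we obtain the following strengthening of \cite[Theorem
2.5]{CG}.

\begin{cor*}
Let $M$ be a connected partially integrable almost CR manifold with positive
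definite Levi form. Then the following are equivalent.

\noindent
(1) $M$ is integrable.

\noindent
(2) The induced tractor connection on $\tM$ is normal.

\noindent
(3) $\tct$ has a $\tn$--parallel orthogonal complex structure.

\noindent
(4) $\tM$ has a nonzero twistor spinor for its canonical spin structure.

\noindent
(5) $\tM$ has a nonzero normal conformal Killing form of some degree.

\noindent
(6) The restricted conformal holonomy group of $\tM$ is a proper subgroup of
$SO_0(2n+2,2)$.
\end{cor*}
\begin{proof}
The equivalence of (1) and (2) is \cite[Theorem 2.5]{CG}. They imply (3), (4)
and (5) by Theorem 3.1 and Corollaries 3.1 and 3.3 of \cite{CG}. Each of these
provides a nonzero parallel tractor, and so implies (6). Finally, (6) implies
$|N|^2=0$ by Theorem \ref{3.1}, and hence $N=0$.
\end{proof}

\section{Indefinite Levi forms}\label{4}
In the examples below, $H$ is the kernel of $\theta$, and $H^{0,1}\subset
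H_\C$ is the common kernel of the $\theta^\al$. It is convenient to let
$\theta^1,\theta^2$ be a null coframe. Replacing them by
$(\theta^1\pm\theta^2)/\sqrt2$ restores the conventions of \ref{2.1} and does
not change $\chi$.

On $\C^2$ with coordinates $z,w$ put $\la=i(w\,d\bar z-\bar w\,dz)$. For any
complex function $F$, which may depend on further variables, the forms
\begin{equation}\label{coframe}
\theta^1=dz,\qquad \theta^2=dw+F\,d\bar z
\end{equation}
satisfy $d\la=i(\theta^1\wedge\bar\theta^2+\theta^2\wedge\bar\theta^1)$.

\subsection{Two structures with the same Fefferman metric}\label{4.1}
We start from a K\"ahler metric whose Ricci tensor has two constant
eigenvalues, and reverse the complex structure on one eigenspace. This way of
producing almost K\"ahler structures is used, in definite signature, in
\cite{ADM}.

\begin{prop*}
Let $p,q\geq1$ and $n=p+q\geq3$. There are partially integrable almost CR
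manifolds $M^+$ and $M^-$ of signature $(p,q)$ such that $M^+$ is integrable,
the Nijenhuis tensor of $M^-$ vanishes nowhere, and the universal coverings of
their Fefferman spaces are conformally isometric.
\end{prop*}
\begin{proof}
Take a Hermitian form of signature $(p-1,q-1)$ on $\C^{n-2}$, with coordinates
$z'=(z_3,\dots,z_n)$. On a small ball $\Sigma$ around $0$, consider the
pseudo--K\"ahler metric with potential $-\log(1-\langle z',z'\rangle)$. Its
Ricci tensor is $-(n-1)$ times the metric. Choose a unitary coframe
$\theta^3,\dots,\theta^n$, and write the trace of its connection form as
$i(n-1)\la'$. Then $d\la'=i\sum_{j\geq3}\ep_j\theta^j\wedge\bar\theta^j$.

Put $F=\frac32w^2+z_3$ in \eqref{coframe}. On $\C^2\times\Sigma\times\R$, with
last coordinate $u$, define $M^+$ and $M^-$ by the coframes
\begin{align*}
M^+:&\quad \theta^+=du+\la+\la',\quad \theta^1,\theta^2,
\theta^3,\dots,\theta^n,\\
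M^-:&\quad \theta^-=du+\la-\la',\quad \theta^1,\theta^2,
\bar\theta^3,\dots,\bar\theta^n .
\end{align*}
The expressions for $d\la$ and $d\la'$ show that both are partially integrable
of signature $(p,q)$. We have $d\theta^1=0$ and
$$
d\theta^2=3w\,\theta^2\wedge\bar\theta^1+dz_3\wedge\bar\theta^1 .
$$
The last term is of type $(1,1)$ on $M^+$ and of type $(0,2)$ on $M^-$. Hence
$M^+$ is integrable and $M^-$ is nowhere integrable.

In the formula for $i\chi$ on $H^{0,1}$, the form $\theta^2$ contributes
$3w\,d\bar z$, which corresponds to the summand $-3\la$ of $\chi$. The
remaining forms contribute $\pm(n-1)\la'$. Thus
$$
\chi^\pm=-3\la\pm(n-1)\la',\qquad
\Lambda d\chi^\pm=-6+(n-1)(n-2)=(n+1)(n-4).
$$
Proposition \ref{2.3} now gives $2\tau^\pm=dv+\la\mp\la'$, where
$v=2t+\frac{n-4}{n+2}u$. So the Fefferman metrics are
$$
\textstyle g^\pm=2\Re(\theta^1\bar\theta^2)+\sum_{j\geq3}\ep_j\theta^j
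\bar\theta^j+(du+\la\pm\la')(dv+\la\mp\la').
$$
Exchanging $u$ and $v$ interchanges $g^+$ and $g^-$.
\end{proof}

\subsection{A five--dimensional example}\label{4.2}
In signature $(1,1)$ we obtain a different reduction, from a Riemann extension
in the sense of \cite{PW}.

\begin{prop*}
There is a nowhere integrable, partially integrable almost CR manifold of
signature $(1,1)$ such that the conformal holonomy algebra of $\tM$ preserves
a totally null four--plane and annihilates a nonzero spinor.
\end{prop*}
\begin{proof}
On $\C^2\times\R$ take $\theta=du+\la$, and $F=\bar w$ in \eqref{coframe}.
Then $d\theta^2=(\bar\theta^2-w\theta^1)\wedge\bar\theta^1$. So $N$ vanishes
nowhere and $\chi=0$, whence
$$
g=2\Re(dz\,d\bar w+w\,dz^2)+2(du+\la)\,dt .
$$
Put $x=(t,\Re z,\Im z)$ and $y=(u,\Re w,\Im w)$. The gradients of the $x^i$
span a totally null distribution. The translations in $x$ are isometries, and
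the dilations $y\mapsto cy$ with $c>0$ are homotheties. So $\Rho$ and the
Hessians $D^gdx^i$ are invariant under both. Letting $c\to0$, we see that they
are linear combinations of the $dx^jdx^l$ with constant coefficients.

By the formula for $\tn$, the tractors $Y$ and $\grad x^i$ therefore span a
parallel totally null subbundle of rank four. The entries of its connection
matrix are constant combinations of the $dx^j$, so the trace is closed. Hence
the holonomy algebra acts on the four--plane with trace zero, and so it
annihilates the corresponding pure spinor.
\end{proof}

\subsection{Parallel complex structures}\label{4.3}
We can now say exactly in which signatures the conformal holonomy detects
integrability.

\begin{thm*}
Fix $(p,q)$ with $p+q\geq2$, and consider all connected non--degenerate
partially integrable almost CR manifolds $M$ of this signature.

\noindent
(1) The implication ``if the conformal holonomy algebra of $\tM$ is a proper
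subalgebra of $\mathfrak{so}(2p+2,2q+2)$, then $M$ is integrable'' holds if
and only if $pq=0$. The same is true with the hypothesis that $\tM$ has a
nonzero twistor spinor near each point.

\noindent
(2) The implication ``if $\tct$ has a $\tn$--parallel orthogonal complex
structure near each point, then $M$ is integrable'' holds if and only if
$pq=0$ or $p=q=1$.
\end{thm*}
\begin{proof}
For $pq=0$ all these implications follow from Theorem \ref{3.1}. For $pq>0$
and $n\geq3$ they fail for the manifold $M^-$ of Proposition \ref{4.1}, by
Theorem 3.1 and Corollary 3.3 of \cite{CG} applied to $M^+$. For $p=q=1$,
Proposition \ref{4.2} settles (1).

It remains to prove (2) for $p=q=1$. Suppose that $\J'$ is a parallel
orthogonal complex structure over an open set on which $N\neq0$. By Theorem
\ref{3.1}, $|N|^2=0$ there, so $a=b=\mu=0$. Since $n=2$, we can write
$N(\eta,\ze,\xi)=\operatorname{vol}(\eta,\ze)\nu(\xi)$, for a unit complex
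volume form and a nonzero complex linear form $\nu$ on $S$. As $|N|^2=0$, the
complex line $\ker\nu$ is null. By \eqref{C},
$$
C'_\xi=\overline{\nu(\xi)}\,I\qquad\text{for }\xi\in S,
$$
where $I$ is conjugate linear and, the signature being $(1,1)$, satisfies
$I^2=\id$. We shall compute the two--form $\rho=\tr(\J\Om)$, where the trace
is the real one, and compare the result with the constraints imposed by $\J'$.

Let $\mathcal F$ be the span of $X$ and $\J X$. By \eqref{Psi} and Proposition
\ref{2.4}, each $\Psi(\xi)$ annihilates $\mathcal F$. Being skew, it has image
in $\mathcal F^\perp$, and it induces $C'_\xi$ on $\mathcal F^\perp/\mathcal
F\cong S$. So $\tr(\J\Psi(\xi))=\tr(JC'_\xi)$. This vanishes for $\xi\in
k^\perp$ by conjugate linearity, and for $\xi=\ell$ by \eqref{Ctraces}. Now
$\Om=\ka+d^\nabla\Psi+\Psi\wedge\Psi$, while $\nabla\J=0$ and $\tr(\J\ka)=0$.
Hence for $\xi,\eta\in k^\perp$ we get
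\begin{equation}\label{rho}
\rho(\xi,\eta)=\tr(J[C'_\xi,C'_\eta])=
-8\Im\big(\overline{\nu(\xi)}\nu(\eta)\big).
\end{equation}
Thus $\rho$ descends to $k^\perp/\R k\cong S$, where its kernel is $\ker\nu$.
Note also that $\Om(k,\xi)=[\J,\Psi(\xi)]$ annihilates $\mathcal F$, and for
$\xi\in S$ induces $2JC'_\xi$ on $\mathcal F^\perp/\mathcal F$.

The values of $\Om$ commute with $\J'$ and annihilate $X$, so they annihilate
$\J'X\in X^\perp$. We claim that $\tilde h(\J'X,\J X)\neq0$. Otherwise
$\J'X\in\mathcal F^\perp$, and since some $C'_\xi$ is invertible, this forces
$\J'X\in\mathcal F$. As $\J'X$ is not a real multiple of $X$, all values of
$\Om$ then annihilate $\J X$. So $k$ inserts trivially into the Weyl tensor,
which is the $T\tM$--block of $\Om$. By pair symmetry this contradicts part
(3) of Proposition \ref{2.4}.

By the claim, $\mathcal F+\J'\mathcal F$ is non--degenerate of rank four. Its
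orthogonal complement $S'$ is a $\J'$--invariant complement to $\mathcal F$ in
$\mathcal F^\perp$. So $\J'$ induces an orthogonal complex structure $J'$ on
$S\cong S'$. Each $\Om(k,\xi)$ annihilates $\mathcal F+\J'\mathcal F$, and
hence preserves $S'$. Therefore $J'$ commutes with all $JC'_\xi$, that is,
with $I$ and $JI$, and hence with $J$. Since $J$ anticommutes with $I$, we
have $J'\neq\pm J$. So $J'$ is a unitary map of $(S,J)$ with the two
eigenvalues $\pm i$. Its eigenlines are orthogonal, and hence neither is null.

Finally, since $\Om X=0$, we have
\begin{equation}\label{cyclic}
\Om(v_1,v_2)v_3+\Om(v_2,v_3)v_1+\Om(v_3,v_1)v_2=0
\end{equation}
for $v_i\in X^\perp$, which are inserted into $\Om$ via $X^\perp/\R X=T\tM$.
Complexify, and let $\tct^\pm$ be the $\pm i$--eigenspaces of $\J'$. Take
$v_1,v_2\in S'_\C\cap\tct^+$. By \eqref{cyclic}, $\Om(v_1,v_2)$ maps $X^\perp$
into $\tct^+$. As $X^\perp+\J'X^\perp=\tct$, its whole image lies in $\tct^+$,
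so it annihilates $\tct^-$. It is skew, and $\tct^+$ is dual to $\tct^-$, so
$\Om(v_1,v_2)=0$. Consequently, the form induced by $\rho$ on $S$ is
$J'$--invariant. By \eqref{rho}, the null line $\ker\nu$ is then an eigenline
of $J'$, which is a contradiction.
\end{proof}

\end{document}
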